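\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A threshold theorem for nonlinear quantum computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any Lipschitz nonlinear one-qubit gate, acting on entangled states by Weinberg's rule, is shown to solve \textbf{PSPACE}-complete problems in polynomial time, even when every quantum operation suffers general noise of a small constant strength. For a nonlinear Schr\"odinger equation, the tolerable decoherence does not shrink with the strength of the nonlinearity.
\end{abstract}
\maketitle

\section{Introduction}

The limits of efficient computation are set by physical law, and they may move if the law is changed. In their overview of quantum computers, Benenti and Strini \cite{bs} ask whether a modified quantum mechanics could support a stronger machine. Their leading example is the result of Abrams and Lloyd \cite{al} that a nonlinear evolution, such as Weinberg's \cite{weinberg}, solves \textbf{NP}-complete problems in polynomial time. The same overview names decoherence as the chief obstacle to quantum computation. For a nonlinear computer this obstacle looks much worse, since a dynamics that magnifies exponentially small amplitudes also magnifies errors.

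Abrams and Lloyd gave two algorithms. The first needs exponential precision, while they expected the second to be robust. Aaronson \cite{aaronson} observed that, with freely chosen and error-free nonlinear gates, the second extends to \textbf{PSPACE}, the class of problems solvable with polynomial memory, and that one cannot go further. He also pointed out that robustness had not been demonstrated and that the usual error-correction theorems do not apply. He left open whether even \textbf{NP}-complete problems can be solved in the presence of errors, and with which gates.

Later work has widened the class of useful nonlinearities. Bao, Bouland and Jordan \cite{bbj} obtained \textbf{NP} and \textbf{\#P} from general differentiable maps, and Childs and Young \cite{cy} studied optimal state discrimination. Recent papers treat mean-field Hamiltonians \cite{geller} and semiclassical gravity \cite{fox}. These algorithms are all analyzed without noise. Bacon \cite{bacon} argued for fault tolerance in the presence of closed timelike curves, but there the nonlinear resource can act on encoded qubits, whereas a given one-qubit gate cannot. To our knowledge Aaronson's question has remained open, and it was not known that an arbitrary given gate yields \textbf{PSPACE} even without noise.

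Here we answer the question in the model of Abrams and Lloyd. Every Lipschitz nonlinear gate gives all of \textbf{PSPACE} below a constant noise threshold (Theorem~\ref{main}), and the nonlinearity may be arbitrarily weaker than the decoherence (Theorem~\ref{weak}). The proof has three parts. We first build a logic gate that removes small errors. We then dilute large faults of the nonlinear gate until they become small errors. Finally we show that concatenated codes can protect the linear gates without spoiling the action of the nonlinear one.

\section{Quantum computers and nonlinear dynamics}

All Hilbert spaces below are finite-dimensional. A map $K$ is \emph{homogeneous} if $K(\lambda\psi)=\lambda K\psi$ for all $\lambda\in\C$, and we put $\|K\|=\sup_{\|\psi\|=1}\|K\psi\|$. Products of maps denote composition. A \emph{gate} is a homogeneous, Lipschitz, norm-preserving map. We fix a gate $S:\C^2\to\C^2$ that is not linear. It need not be invertible or come from a Hamiltonian.

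One must say how a map acts on part of an entangled state. We use Weinberg's rule, as do Refs.~\cite{al,fox}:
\begin{equation}\label{rule}
\sum_x\ket{x}\otimes\psi_x\ \longmapsto\ \sum_x\ket{x}\otimes K\psi_x ,
\end{equation}
where $x$ runs over the computational basis of all the other physical systems. This extension respects sums, products, norms and Lipschitz constants. For linear $K$ it is $I\otimes K$.

A circuit is a sequence of time steps. In each step every qubit takes part in one \emph{linear location}: a preparation of $\ket0$, a one- or two-qubit Clifford$+T$ gate, an identity gate (a \emph{wait}), or a destructive measurement in the computational basis. As usual, classical processing of outcomes is reliable and may select the gate used at a later location. Between two steps, $S$ may be applied to one qubit.

\section{A model of decoherence}

An \emph{$\epsilon$-version} of a gate $G$ is a finite family of homogeneous maps $K_m$ such that
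\begin{equation}\label{version}
\sum_m\|K_m\psi\|^2=\|\psi\|^2,\qquad \sum_m\|K_m-e_mG\|^2\le\epsilon^2
\end{equation}
for some numbers $e_m$ with $\sum_m|e_m|^2=1$. The index $m$ is left in the environment. The indices and measurement outcomes produced so far form the \emph{record} $r$, and the global state is $\Psi=\sum_r\Psi_r\otimes\ket r$. By Eq.~(\ref{rule}) each $\Psi_r$ evolves separately, so it makes no difference whether the record is thought of as collapsed.

\emph{Noise of strength $\epsilon$} replaces every location by an $\epsilon$-version. A noisy measurement is an $\epsilon$-version of the identity followed by an exact readout. The versions are chosen in advance, separately for each location, by an adversary who knows the circuit. At linear locations the $K_m$ are linear. At nonlinear ones the map $\psi\mapsto(K_m\psi)_m$ must be $\Lambda$-Lipschitz, where $\Lambda\ge2$ is any fixed constant not smaller than the Lipschitz constant of $S$.

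This covers coherent as well as stochastic errors. Indeed, a channel on $\C^d$ with entanglement fidelity $1-p$ to a unitary $G$ is a $\sqrt{2dp}$-version of $G$ in \emph{every} Kraus representation: take $e_m\propto\operatorname{tr}G^\dagger K_m$ and use the Hilbert--Schmidt norm. Thus all the $12$ one-qubit and $240$ two-qubit noise parameters counted in Ref.~\cite{bs} may be nonzero, and the preferred basis of each environment is arbitrary. The gate $S$ may be miscalibrated and may occasionally fail altogether.

Our results concern the evaluation of quantified Boolean formulas, a \textbf{PSPACE}-complete problem.

\begin{theorem}\label{main}
For every nonlinear one-qubit gate $S$ there is $\epsilon_0>0$, depending only on $S$, with the following property. From a quantified Boolean formula with $n$ variables one can construct, in time polynomial in its length, a circuit with $O(n^2)$ gates $S$ that outputs the truth value with probability at least $2/3$ under every noise of strength $\epsilon_0$.
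\end{theorem}

\begin{theorem}\label{weak}
Let $\cN:\C^2\to\C^2$ be homogeneous, Lipschitz and not linear, with $\operatorname{Re}\langle\psi,\cN\psi\rangle=0$. There is $\epsilon_1>0$, depending only on $\cN$, such that the following holds for every $0<g\le\epsilon_1$. Let the linear locations have noise of strength $\epsilon_1$, and let each nonlinear location apply some $\Lambda$-Lipschitz gate $I+g\cN'$ with $\|\cN'-\cN\|\le\epsilon_1$. Then every quantified Boolean formula is evaluated with probability at least $2/3$ by a circuit constructible in time polynomial in its length and in $1/g$.
\end{theorem}

Evolution under $\dot\psi=\cN\psi$ for a short time $g$ has the form required in Theorem~\ref{weak}. An example is $\cN\psi=-i\langle\sigma_z\rangle\sigma_z\psi$, with $\langle\sigma_z\rangle$ the normalized expectation value.

We first see how versions compose. Put $\Delta_m=\|K_m-e_mG\|$ and call $\sum_m(|e_m|+\Delta_m)^2-1$ the \emph{excess} of the version. For an $\epsilon$-version it is at most $2\epsilon+\epsilon^2$.

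\begin{lemma}\label{compose}
Let $G_1,\dots,G_N$ be gates such that $G_N\cdots G_{j+1}$ is $L$-Lipschitz for $1\le j\le N$. Replace each gate by a version of excess at most $\theta$, which may depend on the earlier indices. The result is an $\epsilon$-version of $G_N\cdots G_1$ with $\epsilon^2=L^2[(1+\theta)^N-1]$.
\end{lemma}

\begin{proof}
Fix the indices, and write $K_j,e_j,\Delta_j$ for the quantities at step $j$. Put $a=\prod_j(|e_j|+\Delta_j)$ and $b=\prod_j|e_j|$. Replace $K_j$ by $e_jG_j$ one at a time, starting from $j=N$. The total change has norm at most
\[
L\sum_j\Big(\prod_{i>j}|e_i|\Big)\Delta_j\prod_{i<j}(|e_i|+\Delta_i)=L(a-b).
\]
Now use $(a-b)^2\le a^2-b^2$ and sum over the indices, the last one first.
\end{proof}

\section{Restoring logic from any nonlinearity}

Digital computers tolerate small errors because their gates pull signals back to standard values \cite{vn}. We now build such a gate from $S$. That nonlinear maps can move pairs of states very freely goes back to Mielnik \cite{mielnik}. Here we must also control phases, amplitudes and derivatives.

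Call a map \emph{realizable} if it is a finite product of linear isometries and maps of the form $S\oplus I$. A realizable map is carried out, on a large enough register, by unitaries and gates $S$. To obtain $S\oplus I$, encode $\psi\oplus\phi$ as $\ket0\otimes\psi+\sum_{j\ge1}\phi_j\ket j\otimes\ket0$, apply $S$ to the last qubit, and rotate $S\ket0$ back to $\ket0$ when $j\ne0$. For a map $F$ with values in $\C^2\oplus\mathcal H$, we call its $\C^2$ component the \emph{signal}.

The next proof moves a Gram matrix along a straight line in small steps, an idea taken from the query algorithm of Belovs and Yolcu \cite{by}.

\begin{lemma}\label{gram}
Let $V_1,\dots,V_k$ be linearly independent subspaces of a Hilbert space, and let $T_b:V_b\to\C^2$ be linear with $\|T_b\|<1$. There is a realizable map whose signal equals $T_b$ on $V_b$ for every $b$.
\end{lemma}

\begin{proof}
Let $V$ be the external orthogonal sum of the $V_b$. Call an operator $\Gamma$ on $V$ \emph{reachable} if $\Gamma=J^\dagger J$ for a linear map $J$ on $V$ that agrees on every $V_b$ with one and the same realizable map. If also $\Gamma=J'^\dagger J'$, an isometry takes $J$ to $J'\oplus0$, so we may pass freely between such factorizations.

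The map $J_0$ that adds up the components gives a reachable $\Gamma_0$, which is positive definite by independence. The map
\[
J_1(v_1,\dots,v_k)=\Big(\sum_bT_bv_b\Big)\oplus\bigoplus_b(I-T_b^\dagger T_b)^{1/2}v_b
\]
gives a positive definite $\Gamma_1$, and it suffices to reach $\Gamma_1$. The diagonal blocks of both $\Gamma_0$ and $\Gamma_1$ are identities.

A map preserving all inner products is linear. Hence there are $p,q\in\C^2$ with $\omega=\langle Sp,Sq\rangle-\langle p,q\rangle\ne0$. For $u\in V_a$ and $v\in V_b$ with $a\ne b$, define maps $V\to\C^2$ by
\[
A=\ket p\bra u+\ket q\bra v,\qquad A'=\ket{Sp}\bra u+\ket{Sq}\bra v .
\]
By homogeneity $SA=A'$ on each of the subspaces $V_1,\dots,V_k$. By norm preservation,
\[
A'^\dagger A'-A^\dagger A=\omega\ket u\bra v+\bar\omega\ket v\bra u .
\]
Every Hermitian operator with zero diagonal blocks is a finite sum of such terms, so $\Gamma_1-\Gamma_0=\sum_i(A_i'^\dagger A_i'-A_i^\dagger A_i)$.

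Put $\Gamma_s=(1-s)\Gamma_0+s\Gamma_1$. Choose an integer $N$ with $D:=N^{-1}\sum_iA_i^\dagger A_i\le\Gamma_s$ for all $s\in[0,1]$. If $\Gamma_s$ is reachable, factor it through $(\Gamma_s-D)^{1/2}\oplus\bigoplus_iN^{-1/2}A_i$ and apply $S$ to each summand $i$. This reaches $\Gamma_{s+1/N}$. After $N$ steps we reach $\Gamma_1$.
\end{proof}

Small neighborhoods of different points span the same space, so they must be separated before Lemma~\ref{gram} applies. For this we adapt the differentiation argument used in universal approximation theorems for neural networks \cite{leshno,voigt}.

\begin{lemma}\label{restore}
Let $z_1,\dots,z_k\in\C^4$ be distinct, and let $w_1,\dots,w_k\in\C^2$ have norm less than one. There is a realizable map on $\C^5$ whose signal $f$ satisfies
\[
f(1,z)=w_b+o(\|z-z_b\|)\quad\text{as } z\to z_b,\qquad b=1,\dots,k .
\]
\end{lemma}

\begin{proof}
Some component $\phi(\zeta)$ of $S(1,\zeta)$ is not of the form $c_0+c_1\zeta$, since otherwise $S$ would be linear. We claim that none of the distributions $\partial^p\bar\partial^q\phi$ vanishes. If one did, the Fourier transform of $\phi$ would be supported at the origin, and $\phi$ would be a polynomial in $\zeta,\bar\zeta$. As $|\phi|^2\le1+|\zeta|^2$, it would equal $c_0+c_1\zeta+c_2\bar\zeta$. But $\phi(\zeta)/\zeta$ is a component of $S(1/\zeta,1)$ and converges as $\zeta\to\infty$. Thus $c_2=0$, a contradiction.

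Consider the functions $z\mapsto\phi(a+\ell\cdot z)$ for those $a\in\C$, $\ell\in\C^4$ such that $S(1,\cdot)$ is real-differentiable at all the points $a+\ell\cdot z_b$. For each $\ell$, almost every $a$ qualifies, by Rademacher's theorem. Consider also the $9k$ functionals that give the value and the eight real partial derivatives at the points $z_b$. We show that they are linearly independent on these functions.

Suppose that a nontrivial complex combination $\lambda$ of the functionals annihilates all the functions. Convolving in $a$, we get $\lambda[\tilde\phi(a+\ell\cdot z)]=0$ for all $a,\ell$ and every mollification $\tilde\phi$ of $\phi$. Differentiating in $\ell$ and $\bar\ell$ at $\ell=0$ gives
\[
\lambda[z^\alpha\bar z^\beta]\;\partial^{|\alpha|}\bar\partial^{|\beta|}\tilde\phi(a)=0
\]
for all multi-indices $\alpha,\beta$. By the claim, $\lambda$ annihilates every polynomial in $z,\bar z$. This contradicts Hermite interpolation.

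Choose finitely many pairs $(a_h,\ell_h)$ that already witness the independence. Put $A_h(z_0,z)=(z_0,\,a_hz_0+\ell_h\cdot z)$ and, for small $\tau>0$,
\[
F_1\psi=Q\psi\oplus\bigoplus_h\tau SA_h\psi,\qquad Q=\Big(I-\tau^2\sum_hA_h^\dagger A_h\Big)^{1/2}.
\]
This map is realizable. Let $V_b$ be the complex span of the value and the eight partial derivatives of $z\mapsto F_1(1,z)$ at $z_b$. These subspaces are linearly independent.

Define $T_b$ on $V_b$ by applying $Q^{-1}$ to the first summand, taking the coordinate $z_0$, and multiplying it by $w_b$. Then $\|T_b\|\le\|w_b\|\|Q^{-1}\|<1$ for small $\tau$. Moreover $T_b$ sends the value to $w_b$ and the derivatives to zero. Let $F_2$ be the map given by Lemma~\ref{gram}. Its signal is exactly $w_b$ on the first-order Taylor approximation of $F_1(1,z)$ at $z_b$. Since $F_2$ is Lipschitz, $F_2F_1$ has the required property.
\end{proof}

Now fix $\mu=1/8$ and $\rho=0.95$. Apply the lemma to the four points $\mu\rho(\ket a\oplus\ket b)$, with $a,b\in\{0,1\}$, and the targets $\rho\ket{a\,\mathrm{NAND}\,b}$. We obtain $f$ and a constant $0<\eta\le0.05$ such that
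\begin{equation}\label{nand}
\|\xi-\rho\ket a\|\le\eta,\quad \|\xi'-\rho\ket b\|\le\eta\quad\Longrightarrow\quad
\big\|f(1,\mu\xi,\mu\xi')-\rho\ket{a\,\mathrm{NAND}\,b}\big\|\le\eta/2 .
\end{equation}
This gate halves the allowed error. It also amplifies its inputs by $1/\mu$, drawing on the amplitude in the first coordinate.

\section{An algorithm for faulty nonlinear gates}

In this section only the nonlinear gates are noisy. Call a run of a circuit \emph{$\beta$-accurate} if its linear locations are exact and each $S$ is replaced by a $\beta$-version, which may depend on the earlier record. We also allow $0$-versions of the identity to be inserted anywhere. They multiply the state by scalars and lengthen the record.

\begin{proposition}\label{algorithm}
There is $\beta>0$, depending only on $S$, such that every quantified Boolean formula with $n$ variables is evaluated with probability at least $0.7$ in every $\beta$-accurate run of a circuit constructible in polynomial time. The circuit consists of $O(n^2)$ gates $S$, Clifford$+T$ gates and efficiently computable one-qubit rotations, with measurements only at the end.
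\end{proposition}

As in Refs.~\cite{al,aaronson}, we evaluate a whole level of the formula at once. However, a constant fraction of the gates $S$ may fail outright. We therefore split the amplitude into shares, treat the shares at different times, and recombine them. This is a form of error filtration \cite{glmp,lee}. We use it without postselection, and Eq.~(\ref{nand}) removes the coherent errors that it leaves.

\begin{proof}
After adding dummy variables, the formula reads $\exists x_1\forall x_2\cdots\forall x_n\,\varphi(x)$ with alternating quantifiers and $n$ even. For strings $y$ of length at most $n$, put $\mathrm{val}(y)=\varphi(y)$ if $|y|=n$, and $\mathrm{val}(y)=\mathrm{val}(y0)\,\mathrm{NAND}\,\mathrm{val}(y1)$ otherwise. The truth value is $\mathrm{val}(\varnothing)$.

\emph{The circuit.} By the previous section there is a fixed circuit $G$ on a \emph{work register} with two properties. It fixes a basis vector $\ket\bot$. On the span of five other basis vectors $\ket0,\dots,\ket4$ it satisfies $PG=f$, where $P$ extracts the coordinates along $\ket0,\ket1$. We approximate its unitaries by Clifford$+T$ gates to a fixed accuracy. If this accuracy and $\beta$ are small enough, Lemma~\ref{compose} shows that each use of the circuit is a version $(K_m)$ of $G$ with
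\begin{equation}\label{small}
5\sum_m\Delta_m^2\le(\eta/8)^2 .
\end{equation}

Let $R$ be the least power of two with $R\ge10n$. The main register has basis $\ket{y,i,s}$. Here $y$ is a string, $i\in\{1,\dots,R\}$ is a share, and $s$ is one of the slots $\mathsf{in}_0,\dots,\mathsf{in}_4,\mathsf{out}_0,\mathsf{out}_1,\mathsf{busy}$. With $\ket u=R^{-1/2}\sum_i\ket i$, prepare the normalized state
\[
\alpha\sum_{|y|<n}\mu^{|y|}\ket{y,u,\mathsf{in}_0}+\alpha\mu^n\rho\sum_{|y|=n}\ket{y,u,\mathsf{out}_{\varphi(y)}} .
\]
This takes a superposition of the $n+1$ lengths, controlled Hadamard gates and a reversible evaluation of $\varphi$. Note that $\alpha^2\ge1-2\mu^2=31/32$.

Stages $j=n-1,\dots,0$ follow. In stage $j$, each exchange below is made simultaneously for all $y$ of length $j$, all $c\in\{0,1\}$ and all $a\in\{0,\dots,4\}$.
\begin{enumerate}
\item Exchange $\ket{y0,u,\mathsf{out}_c}$ with $\ket{y,u,\mathsf{in}_{1+c}}$, and $\ket{y1,u,\mathsf{out}_c}$ with $\ket{y,u,\mathsf{in}_{3+c}}$.
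\item For $i=1,\dots,R$, perform the following \emph{round} with a fresh work register in the state $\ket\bot$. Exchange $\ket{y,i,\mathsf{in}_a}\ket\bot$ with $\ket{y,i,\mathsf{busy}}\ket a$. Run $G$ once on the work register. Exchange $\ket{y,i,\mathsf{busy}}\ket c$ with $\ket{y,i,\mathsf{out}_c}\ket\bot$.
\end{enumerate}
At the end, measure the slot and answer $c$ if it is $\mathsf{out}_c$. Up to Hadamard gates on the share register, the exchanges are efficient reversible classical operations. The circuit $G$ is used $nR=O(n^2)$ times.

\emph{One round.} A used work register is never touched again, so by Eq.~(\ref{rule}) we may add its basis value $w$ to the record. Consider round $i$ of stage $j$, with result $(m,w)$. Every amplitude whose label is not of the form $(y,i,\cdot)$ with $|y|=j$ is multiplied by the same number
\[
\kappa_{m,w}=\langle w,K_m\bot\rangle,\qquad\text{where}\quad \sum_{m,w}|\kappa_{m,w}|^2=1 .
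\]
For the remaining labels, the $\mathsf{busy}$ and $\mathsf{out}$ slots are empty before the round. If the $\mathsf{in}$ slots of $(y,i)$ hold $v\in\C^5$, its $\mathsf{out}$ slots receive $f_{m,w}v$, where $f_{m,\bot}=PK_m$ and $f_{m,w}=0$ for $w\ne\bot$.

Since $\|K_m\bot-e_m\bot\|\le\Delta_m$ and $\|f\|\le1$, we have $\|f_{m,\bot}-\kappa_{m,\bot}f\|\le2\Delta_m$ and $\sum_{w\ne\bot}|\kappa_{m,w}|^2\le\Delta_m^2$. Hence, by Eq.~(\ref{small}),
\begin{equation}\label{round}
\sum_{m,w}\|f_{m,w}-\kappa_{m,w}f\|^2\le(\eta/8)^2 .
\end{equation}

\emph{All rounds.} For a record $r$, let $\kappa_r$ be the product of the factors $\kappa_{m,w}$ and the inserted scalars so far. The numbers $|\kappa_r|^2$ define an auxiliary probability law $\mathbb P$ on records. For round $i$ of a given stage put $\hat f_i=f_{m,w}/\kappa_{m,w}$ and $X_i=\|\hat f_i-f\|$. These are defined $\mathbb P$-almost surely.

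By Eq.~(\ref{round}), $\mathbb E[X_i^2\,|\,\text{past}]\le(\eta/8)^2$. Thus the conditional means of the $X_i$ are at most $\eta/8$, and the deviations from these means are uncorrelated, with variance at most $(\eta/8)^2$. By Chebyshev's inequality,
\begin{equation}\label{average}
\frac1R\sum_{i=1}^RX_i\le\eta/4
\end{equation}
except with $\mathbb P$-probability $1/R$. So Eq.~(\ref{average}) holds in all $n$ stages with $\mathbb P$-probability at least $0.9$.

Fix such a record. Write the two amplitudes of $\ket{y,u,\mathsf{out}_c}$ at the end of stage $|y|$ as $\kappa_r\alpha\mu^{|y|}\xi_y$, with $\xi_y\in\C^2$ and $r$ the record at that time. For $|y|=n$ put $\xi_y=\rho\ket{\varphi(y)}$. The description of a round and homogeneity give
\[
\xi_y=\frac1R\sum_{i=1}^R\hat f_i(1,\mu\xi_{y0},\mu\xi_{y1}).
\]
We claim that $\|\xi_y-\rho\ket{\mathrm{val}(y)}\|\le\eta$ for all $y$. If this holds for $y0$ and $y1$, the argument of $\hat f_i$ has norm less than $2$. Replacing every $\hat f_i$ by $f$ then costs at most $\eta/2$, and Eq.~(\ref{nand}) completes the induction.

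The correct answer therefore has amplitude at least $0.9\,\alpha|\kappa_r|$ in $\Psi_r$. Summing over these records, its actual probability is at least $0.81\cdot\frac{31}{32}\cdot0.9>0.7$.
\end{proof}

\section{Error correction without linearity}

We shall protect the linear gates by a concatenated code, and decode one block whenever $S$ is needed. Exponentially small logical errors cost only polynomial overhead, so they can be made to survive later magnification. There is, however, a further difficulty. The rule (\ref{rule}) refers to physical qubits, and under coherent noise the error syndromes are quantum systems. If they become entangled with the data, $S$ no longer acts on the logical state by the rule (\ref{rule}). We must show that error correction removes this entanglement, record by record.

\subsection{Concatenated codes}

Fix a CSS code encoding one qubit in $\nu$ qubits, with distance at least $23$. Identify a block with $\C^2\otimes\Sigma$ by $\ket b\otimes\ket s=E_s\ket{\bar b}$. Here $\ket{\bar b}$ is a codeword, and $E_s$ is the product of a lightest $X$ error and a lightest $Z$ error giving the syndrome $s$. Let $\Sigma(w)$ be the span of the syndromes of errors of weight at most $w$.

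We use the following standard fact \cite{ab,agp,gottesman}. Each linear location $U$ has a fixed circuit on blocks, its \emph{gadget}, with two properties. If $t\le3$ of its locations are replaced by arbitrary linear operators, then for every sequence of internal measurement outcomes:
\begin{itemize}
\item[(a)] each output block lies in $\C^2\otimes\Sigma(t)$, whatever the input;
\item[(b)] on input blocks in $\C^2\otimes\Sigma(4)$, the gadget acts as $U\otimes W$ for some operator $W$ on the syndromes.
\end{itemize}
For a measurement, $U$ means $\bra b$ with $b$ the reported outcome. These are the gadget properties of Sec.~4 of Ref.~\cite{gottesman}, for a code correcting $4+4+3$ errors, with error correction applied to every output block.

All ancillas end in a measurement. We pad the gadgets to a common depth $h$, so that each opens with one layer of waits on its inputs and closes with \emph{two} layers of waits on its outputs. This preserves (a) and (b).

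A level-$0$ block is a qubit, and a level-$k$ block consists of $\nu$ level-$(k-1)$ blocks. It factors as $\C^2\otimes\Sigma_k$, with $\Sigma_0=\C$ and $\Sigma_k=\Sigma\otimes\Sigma_{k-1}^{\otimes\nu}$. Because $X$ and $Z$ errors are decoded separately, induction on $k$ gives:
\begin{itemize}
\item[(Z)] every computational basis state of a level-$k$ block lies in $\ket0\otimes\Sigma_k$ or in $\ket1\otimes\Sigma_k$.
\end{itemize}
A block is \emph{valid} if its syndrome lies in $\Omega_k$, where $\Omega_0=\C$ and
\[
\Omega_k=\Sigma(3)\otimes\sum_{i=1}^{\nu}\Omega_{k-1}^{\otimes(i-1)}\otimes\Sigma_{k-1}\otimes\Omega_{k-1}^{\otimes(\nu-i)} .
\]
A level-$0$ gadget is a location. A level-$k$ gadget is a gadget whose locations are replaced by level-$(k-1)$ gadgets. We regard a noisy gadget as an isometry that also writes a record. In this section, $C$ and the constants in $O(\cdot)$ depend only on the chosen circuits. The next lemma is a form of the usual threshold argument \cite{ab,agp}.

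\begin{lemma}\label{good}
Let $\epsilon$ be small, $\epsilon^{(0)}=\epsilon$ and $\epsilon^{(k)}=C(\epsilon^{(k-1)})^2$. Every noisy level-$k$ gadget is within $\epsilon^{(k)}$, in operator norm, of a \emph{good part} with two properties. Its output blocks are valid for every input. On valid inputs it acts, for each record $r$, as $U\otimes W_r$.
\end{lemma}

\begin{proof}
For $k=0$ this follows from Eq.~(\ref{version}). For $k>0$, write each subgadget as its good part plus a bad remainder, and keep the terms with at most one bad factor. The other terms have total norm at most $C(\epsilon^{(k-1)})^2$.

In a retained term, mark the bad subgadget and the at most two subgadgets that receive its outputs. Apart from the opening waits, every unmarked subgadget is good and has valid inputs. It therefore acts correctly on the logical qubits of its subblocks. So does an unmarked opening wait whose input is valid.

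For each record, the term is thus a sum of tensor products. One factor acts on the subblock syndromes. The other is the basic gadget with at most three faults, preceded by arbitrary operators on the qubits of the invalid input subblocks. Only a bad final wait can leave an invalid output subblock, so (a) gives the first property. For a valid input block, the preceding operators raise the error weight from $3$ to at most $4$, so (b) gives the second.
\end{proof}

\subsection{Purification of the syndromes}

For a vector $\chi$ of a system with a subsystem $A$, let $c_A(\chi)=\|\Pi_A(\chi\otimes\chi)\|$, where $\Pi_A$ antisymmetrizes the two copies of $A$. In terms of Schmidt coefficients, $c_A^2=\sum_{i<j}s_i^2s_j^2$. Exterior squares are used in a similar way to study the purification of quantum trajectories \cite{benoist}. For a state with a record put $\mathcal E_A(\Psi)=\sum_rc_A(\Psi_r)$. We need four facts.
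\begin{itemize}
\item[(i)] $\mathcal E_{AB}\le\mathcal E_A+\mathcal E_B$, because $\Pi_{AB}\le\Pi_A+\Pi_B$.
\item[(ii)] $|\mathcal E_A(\Psi)-\mathcal E_A(\Psi')|\le(\|\Psi\|+\|\Psi'\|)\|\Psi-\Psi'\|$, by the Cauchy--Schwarz inequality.
\item[(iii)] Keeping only the leading Schmidt term of each $\Psi_r$ changes $\Psi$ by at most $(\sqrt2\,\mathcal E_A(\Psi))^{1/2}$. Indeed, if $t$ is the norm of the discarded part of $\chi$, then $t^2\le t\|\chi\|\le\sqrt2\,c_A(\chi)$.
\item[(iv)] If operators $W_m$ on $A$ satisfy $\sum_mc_A(W_m\chi)\le\delta\|\chi\|^2$ for all $\chi$, then $\sum_mc_A(W_m\chi)\le3\delta\,c_A(\chi)$.
\end{itemize}
To prove (iv), write a unit vector as $\chi=s\chi_1+t\chi_2$, where $\chi_1$ is the normalized leading Schmidt term and $\chi_2$ is the normalized rest. Expand $\Pi_A(W_m\chi)^{\otimes2}$. The term in $s^2$ vanishes. The terms in $st$ and $t^2$ are orthogonal, since $\chi_1$ and $\chi_2$ have orthogonal supports outside $A$. Hence $c_A(W_m\chi)\le t\,c_A(W_m(\chi_1+\chi_2))$. The sum over $m$ is at most $2t\delta\le2\sqrt2\,\delta\,c_A(\chi)$.

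\begin{lemma}\label{purify}
Let $\delta_k$ be the supremum of $\mathcal E_{\Sigma_k}$ at the output of a noisy level-$k$ wait gadget. The supremum is over all noise of strength $\epsilon$ and all unit input vectors, valid or not, possibly entangled with other systems. If $\epsilon$ is below an absolute constant, then $\delta_k\le2^{-2^k}$ and $\epsilon^{(k)}\le2^{-2^k}$.
\end{lemma}

\begin{proof}
Clearly $\delta_0=0$. For $k>0$, replace all subgadgets by their good parts. By (ii) this changes $\mathcal E_{\Sigma_k}$ by $O(\epsilon^{(k-1)})$. After the opening waits all subblocks are valid, and the rest of the basic gadget runs without faults. By (a), the factor $\Sigma$ ends in the one-dimensional space $\Sigma(0)$, so $\mathcal E_\Sigma=0$.

Consider the syndrome of one output subblock. Its two closing waits commute with those of the other subblocks, so we may let them act last. They act as $I\otimes W_m$ and $I\otimes W'_{m'}$. By (ii), both families satisfy the hypothesis of (iv) on $\Omega_{k-1}$, with $\delta=\delta_{k-1}+3\epsilon^{(k-1)}$. The first wait brings $\mathcal E$ for this syndrome down to $O(\delta)$. By (iv), the second brings it down to $O(\delta^2)$.

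Now (i) gives $\delta_k=O(\delta_{k-1}^2+\epsilon^{(k-1)})$. Thus $a_k=\delta_k+(\epsilon^{(k)})^{1/2}$ satisfies $a_k=O(a_{k-1}^2)$ and $a_0=\sqrt\epsilon$, which proves the lemma.
\end{proof}

\subsection{Proof of the threshold theorem}

\begin{proposition}\label{compile}
Fix $\Lambda$, and fix $\epsilon>0$ below an absolute constant. A circuit with $N$ locations and measurements only at the end can be compiled, in time polynomial in $N$, into a circuit with the same number $M$ of nonlinear locations and the following property.

Let the linear locations have noise of strength $\epsilon$. Let each nonlinear location apply any homogeneous, norm-preserving, $\Lambda$-Lipschitz family $(K_m)$. Then the output distribution is within $0.01$, in total variation, of that of a run of the original circuit in which:
\begin{itemize}
\item the linear locations are exact, up to inserted $0$-versions of the identity;
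\item each nonlinear location applies $(B_{m''}K_mA_{m'})$, where $(A_{m'})$ and $(B_{m''})$ are linear $O(\epsilon)$-versions of the identity that may depend on the earlier record.
\end{itemize}
\end{proposition}

\begin{proof}
Replace the linear locations by level-$k$ gadgets. To reach a bare qubit we use the familiar level-by-level interfaces (see, e.g., Ref.~\cite{cm}). Take exact encoding and decoding circuits for the basic code, opening with waits and padded to depth $h-1$ (we may assume $h$ large enough). The decoder outputs the factor $\C^2$ and measures everything else. To decode a level-$k$ block, run it with gadgets of level $k-1$, then $k-2$, and so on. Encoding proceeds in the opposite order. With one extra wait, each interface takes $h^k$ steps, as a level-$k$ gadget does. Call this time a \emph{period}.

Replacing all gadgets in an interface by their good parts costs $O(\sum_j\epsilon^{(j)})=O(\epsilon)$. As in Lemma~\ref{good}, an invalid subblock of a valid input adds only one correctable error. Hence, on valid inputs, each interface is within $O(\epsilon)$ of the identity on the logical qubit tensored with an operator on syndrome and record.

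A nonlinear location is compiled into four periods. The target block waits, is decoded, is encoded again, and waits. The nonlinear gate acts between decoding and encoding. All other blocks run wait gadgets throughout.

Call a state \emph{clean} if it equals $\sum_r\psi_r\otimes\sigma_r\otimes\ket r$, where the $\sigma_r$ are valid unit syndrome vectors of all the blocks and $(\psi_r)$ is the state of a run as in the statement. Put $\gamma=N2^{-2^{k-1}}$, and take $k$ large enough that $\gamma\le\epsilon$. We show that every period takes a clean state to within $O(\gamma)$ of a clean state of the continued run. It suffices to treat one record, with state $\psi\otimes\sigma$.

\emph{Gadgets.} Pass to the good parts, so that $\psi\otimes\sigma$ becomes $U\psi\otimes\sum_mW_m\sigma\otimes\ket m$. The second factor has norm $1+O(\gamma)$. After normalization it reads $\sum_me_m\sigma_m\otimes\ket m$ with unit vectors $\sigma_m$. This is the exact gate followed by a $0$-version of the identity. The same applies to the blocks that wait during an interface.

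\emph{The wait before decoding.} By Lemma~\ref{purify}, (ii) and (iii), we may also make each $\sigma_m$ a product between the target block and the others, at a cost $O(\gamma)$. The Schmidt vectors are valid, and the logical state is unaffected.

\emph{Decoding.} The target now has its own syndrome vector $\sigma'$. The noisy decoder, restricted to $\C^2\otimes\sigma'$, is an isometry $\sum_mA_m\otimes\ket m$ within $O(\epsilon)$ of $I\otimes e$ for some unit vector $e$. Passing through the Hilbert--Schmidt norm on $\C^2$ shows that $(A_m)$ is an $O(\epsilon)$-version of the identity.

\emph{The nonlinear gate.} The state is $\sum_x(\ket x\otimes\sigma)\otimes\psi_x$, where $x$ runs over the logical basis of the other blocks and $\psi_x$ belongs to the bare qubit. By (Z), the vectors $\ket x\otimes\sigma$ have disjoint supports in the physical basis. Each physical branch therefore contains a scalar multiple of a single $\psi_x$. By homogeneity, $K_m$ produces exactly $\sum_x(\ket x\otimes\sigma)\otimes K_m\psi_x$. This is the rule (\ref{rule}) for the logical state.

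\emph{Encoding and the following wait.} Together these form an isometry $Y$ on the bare qubit alone, within $O(\epsilon)$ of $I\otimes\omega$ for some vector $\omega$ of syndrome and record. Apply $Y$ to half of a Bell pair. Replace the wait by its good part, and use Lemma~\ref{purify}, (ii) and (iii). It follows that $Y$ is within $O(\gamma)$ of a map
\[
Y'=\sum_mB_m\otimes\sigma_m\otimes\ket m
\]
with valid unit vectors $\sigma_m$. Multiplying on the right by $(\sum_mB_m^\dagger B_m)^{-1/2}$ makes $Y'$ an isometry, at a further cost $O(\gamma)$. Now contract the $m$th component of $Y'-I\otimes\omega$ with $\sigma_m$. This shows that $\sum_mB_m\otimes\ket m$ is within $O(\epsilon)$ of some $I\otimes e$, so $(B_m)$ is an $O(\epsilon)$-version of the identity.

By Lemma~\ref{good}, the final measurement gadgets report the logical values, up to an error $O(\gamma)$.

There are $O(N)$ periods. An error made in one of them is afterwards acted on by linear isometries and by at most $M$ maps with Lipschitz constant $\Lambda$. The total error in the final state is therefore $O(N^2\Lambda^M2^{-2^{k-1}})$. This is small enough for some $k$ with $2^k=O(M\log\Lambda+\log(N/\epsilon))$. A level-$k$ gadget then has size $2^{O(k)}$, which is polynomial in $N$.
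\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the circuit of Proposition~\ref{algorithm}. By the Solovay--Kitaev theorem \cite{nc}, its rotations can be replaced by polynomially many Clifford$+T$ gates with total error $10^{-3}\Lambda^{-M}$. Compile the result by Proposition~\ref{compile}, with $\epsilon=\epsilon_0$.

If $\epsilon_0$ is small enough in terms of $S$, Lemma~\ref{compose} shows that each $(B_{m''}K_mA_{m'})$ is a $\beta$-version of $S$. These families are also $\Lambda$-Lipschitz, so replacing the rotations changes probabilities by at most $0.002$. The answer is correct with probability at least $0.7-0.002-0.01>2/3$.
\end{proof}

\section{Must the nonlinearity be stronger than the noise?}

The threshold in Theorem~\ref{main} has to depend on $S$, because the adversary may replace a nearly linear gate by a linear one. Theorem~\ref{weak} says that ordinary decoherence cannot have this effect. To prove it we expose only half of a Bell pair to the noise. Linear operations on that qubit cannot reach the data, while nonlinear ones can. This is the mechanism behind Gisin's superluminal signals \cite{gisin}.

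\begin{proof}[Proof of Theorem~\ref{weak}]
Let $C_0=I/2$. For each of the six Pauli eigenstates $\ket s$, let $C_s=\frac12\ket{s^\perp}\bra s$. A calculation with Bloch vectors gives $\sum_aC_a\varrho C_a^\dagger=I/2$ for every density matrix $\varrho$, where $a$ runs over all seven labels. Store $a$ in three qubits and define the isometry $J\psi=\sum_a\ket a\otimes C_a\psi$. By the uniqueness of Stinespring dilations, a unitary $U$ on those three qubits satisfies
\[
UJ\psi=\psi\otimes\ket0\otimes\Phi ,
\]
where $\Phi$ is a Bell state of the third qubit and the last, \emph{exposed}, qubit.

Letting $\cN$ act on the exposed qubit, put
\[
\overline{\cN}=J^\dagger\cN J=\sum_aC_a^\dagger\cN C_a .
\]
The six terms in which $C_a$ has rank one are linear, by homogeneity. Thus $\overline{\cN}$ is $\cN/4$ plus a linear map, and it is not linear. It is homogeneous and Lipschitz, and $\operatorname{Re}\langle\psi,\overline{\cN}\psi\rangle=0$. Its flow $G_t$ therefore consists of gates, with $\|G_g-I-g\overline{\cN}\|=O(g^2)$. Some $G_{t_0}$ with $t_0>0$ is not linear, since otherwise the generator would be. In this proof, constants may depend on $\cN$.

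Work in the run provided by Proposition~\ref{compile}, with $\epsilon=\epsilon_1$. A nonlinear location applies $BA+gB\cN'A$. We write $m$ for the pair of indices of $A$ and $B$, and $e_m$ for the product of their scalars in Eq.~(\ref{version}). By the triangle inequality, the families $\|BA-e_mI\|$ and $\|B\cN'A-e_m\cN\|$ have $\ell^2$ norm $O(\epsilon_1)$.

One \emph{step} applies $J$, then a nonlinear location on the exposed qubit, then $U$. It then rotates $\ket0\otimes\Phi$ to the all-zero basis state and abandons those three qubits. Their basis value $w$ joins the record. Since $BA$ is linear, it commutes with $U$ and acts only on $\Phi$. The step therefore acts on the data as
\[
K_{m,w}=e_{m,w}I+gD_{m,w},\qquad D_{m,0}=J^\dagger B\cN'AJ .
\]
Here $\sum_{m,w}\|D_{m,w}\|^2=O(1)$, and $(e_{m,w})$ is a unit vector within $O(\epsilon_1)$ of $(e_m\delta_{w,0})$.

Put $\Delta_{m,w}=\|K_{m,w}-e_{m,w}G_g\|$. The part of $\Delta$ with $w=0$ has $\ell^2$ norm $O(g\epsilon_1+g^2)$. The part with $w\ne0$ has $\ell^2$ norm $O(g)$, but there $(e_{m,w})$ has norm $O(\epsilon_1)$. Hence the step is a version of $G_g$ with excess
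\[
2\sum_{m,w}|e_{m,w}|\Delta_{m,w}+\sum_{m,w}\Delta_{m,w}^2=O(g\epsilon_1),
\]
where we used $g\le\epsilon_1$. The gates $G_t$ with $t\le t_0$ are uniformly Lipschitz. By Lemma~\ref{compose}, $\lfloor t_0/g\rfloor$ steps form an $O(\sqrt{\epsilon_1})$-version of $G_{t_0}$, uniformly in $g$.

For small $\epsilon_1$ we may thus apply Proposition~\ref{algorithm} with $S=G_{t_0}$, using $M=O(n^2/g)$ nonlinear locations. The unitaries in a step can be chosen with algebraic entries. We approximate them together with the rotations, and conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\section{Final remarks}

The class \textbf{PSPACE} in Theorem~\ref{main} cannot be enlarged. If $S$ can be computed to $p$ digits in space polynomial in $p$, then noiseless circuits can be simulated in polynomial space \cite{aaronson}, and the absence of noise is one of the adversary's choices. For every such nonlinear gate, the problems solvable in polynomial time below the threshold are therefore exactly those in \textbf{PSPACE}.

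The rule (\ref{rule}) matters. In the mean-field alternative \cite{polchinski,czachor}, a nonlinear gate applies a unitary $U(\varrho)$ that depends continuously on the reduced state $\varrho$ of its qubit, with everything else, including the record, traced out. Suppose that an algorithm with $M$ such gates still works when each is followed by an arbitrary unitary within a fixed distance $\epsilon$ of the identity. An ordinary quantum computer can then imitate it gate by gate. It runs the linear circuit built so far $O(\log M)$ times, estimates $\varrho$ at the next nonlinear gate, and inserts an approximation to $U(\varrho)$ from a fixed finite table. With high probability all the inserted unitaries are accurate to $\epsilon$, so the final linear circuit is one of the permitted noisy executions. Under that rule, robust algorithms solve only problems in \textbf{BQP}.

Several questions remain. We have proved that thresholds exist but have not estimated them. We have also assumed discrete time steps and a separate environment for each location. It would be interesting to treat baths with memory, and a nonlinearity that acts on all qubits and cannot be switched off. Within the model of Abrams and Lloyd, however, weak local noise does not remove the computational power of a nonlinearity.

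\end{document}
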